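\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[A common limit of $K3$ and Enriques surfaces]{A common limit of Ricci-flat $K3$ and Enriques surfaces, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellati and Bustamante proved by gluing that Ricci-flat K\"ahler metrics on $K3$ surfaces and on Enriques surfaces can degenerate to one and the same flat orbifold. We give a short proof. The metrics are taken from Yau's theorem, an intersection number shows that they are close to the flat metric on average, and Bishop's inequality turns this into Gromov--Hausdorff convergence. The argument uses no ALE spaces, no uniform elliptic estimates and no compactness theory. It also gives their example with fundamental groups $\mathbb Z_2$ and $\mathbb Z_2\times\mathbb Z_2$. In an independent last section we shorten their proof that $b_2^+$ is stable.
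\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed $n$-manifolds with
\[
\Ric\ge-(n-1),\qquad \diam\le D,\qquad \vol\ge \mathrm v>0
\]
have only finitely many possible fundamental groups, by a theorem of Anderson \cite{And90a}. Pan asked whether two of them have the same fundamental group as soon as their Gromov--Hausdorff distance is small, and Brena found four-dimensional counterexamples with $\Ric\ge0$; see the account in \cite[Section~1]{BB}. Bellati and Bustamante then showed that the answer remains negative for Ricci-flat K\"ahler metrics. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{BB}}]\label{thm:1}
There are a compact flat $4$-orbifold $X$, an Enriques manifold $M$, a $K3$ manifold $N$, and Ricci-flat K\"ahler metrics $g_\varepsilon$ on $M$ and $h_\varepsilon$ on $N$, for $0<\varepsilon<\varepsilon_0$, with
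\[
(M,g_\varepsilon)\xrightarrow{GH}X,\qquad (N,h_\varepsilon)\xrightarrow{GH}X\qquad(\varepsilon\to0).
\]
The metrics are locally hyperk\"ahler, their diameters are uniformly bounded, and their volumes are bounded away from zero. The fundamental groups are $\pi_1(M)\cong\mathbb Z_2$ and $\pi_1(N)=1$.
\end{theorem}

The companion example requires only a larger group.

\begin{theorem}[{\cite[Theorem~1.2]{BB}}]\label{thm:2}
There are closed $4$-manifolds $P$ and $M'$, with $\pi_1(P)\cong\mathbb Z_2\times\mathbb Z_2$ and $\pi_1(M')\cong\mathbb Z_2$, carrying families of Ricci-flat, locally hyperk\"ahler metrics that converge to a common compact flat $4$-orbifold. The diameters are uniformly bounded and the volumes are bounded away from zero.
\end{theorem}

The difficult step in both theorems is to show that Ricci-flat metrics on a resolved torus quotient approach the flat orbifold. In \cite{BB} this is done with the gluing theorem of Hattori \cite{Hat}, which extends that of Jiang \cite{Jia}. It rests on the ALE spaces of types $A_1$ and $A_3$ \cite{Kro}, on their asymptotics, and on uniform estimates in weighted H\"older spaces. Convergence results of this kind go back to Kobayashi--Todorov \cite{KT} and Kobayashi \cite{Kob}; see \cite{Sha} for a recent version of the Kummer gluing. A second approach, due to Tosatti \cite{Tos} and Ruan--Zhang \cite{RZ}, starts from Yau's metrics and uses a priori estimates for degenerating Monge--Amp\`ere equations. A third combines orbifold compactness with the period map \cite{And92}, and has been carried over to Enriques surfaces by Ouyang \cite{Ouy}.

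We use none of these results. The Ricci-flat K\"ahler form $\omega_\varepsilon$ and the flat form $\omega_0$ can be normalized to have the same volume form. Their relative eigenvalues are then $\lambda$ and $\lambda^{-1}$. The mean of $\lambda+\lambda^{-1}$ is bounded by a ratio of intersection numbers that tends to $2$, so $\lambda$ is close to $1$ on average. Hence most geodesics of either metric have nearly the same length in the other, and this suffices.

Apart from textbook facts on complex surfaces \cite{BHPV} and on Ricci curvature \cite{Bes}, the proof needs only the Calabi--Yau theorem \cite{Yau}: \emph{on a compact K\"ahler manifold with trivial canonical bundle, each K\"ahler class contains exactly one Ricci-flat K\"ahler form.} We apply it to one class at a time and need no information on how the solution depends on the class.

The geometric construction is that of \cite{BB}. In particular, the orbifold, the free antiholomorphic involution, the use of uniqueness to obtain invariant metrics, and the final hyperk\"ahler rotation are all found there. Our contribution is the proof of convergence, whose ingredients also have precedents. Filip and Tosatti \cite[Section~3]{FT} compare two Ricci-flat metrics through the same eigenvalue computation in their work on $K3$ dynamics. Demailly--Peternell--Schneider \cite{DPS} averaged lengths of segments against a cohomological bound, and Tosatti \cite[Section~3]{Tos} deduced a diameter bound in this way. We average in both metrics, by means of the segment inequality of Cheeger--Colding \cite{CC96}.

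Bellati and Bustamante complement their examples with a stability theorem. Call an oriented Riemannian $4$-manifold \emph{locally K\"ahler} if near each point its metric is K\"ahler for some complex structure inducing the given orientation.

\begin{theorem}[{\cite[Theorem~1.5]{BB}}]\label{thm:3}
Suppose that closed, connected, oriented, locally K\"ahler $4$-manifolds $(Y_i,g_i)$ with
\[
-Rg_i\le\Ric(g_i)\le Rg_i,\qquad \diam(Y_i)\le D,\qquad \vol(Y_i)\ge\mathrm v>0
\]
converge to an orbifold $X$ and induce an orientation on it. For this orientation, $b_2^+(Y_i)=b_2^+(X)$ when $i$ is large.
\end{theorem}

Here we keep the $L^4$ estimate of \cite{BB}, but we cut off harmonic forms directly on $Y_i$. This removes the passage to weak limits and their regularization.

\subsection{Structure of the Article}
Section~\ref{sec:mech} contains the convergence argument, and Section~\ref{sec:one} deduces Theorem~\ref{thm:1} from it. Theorem~\ref{thm:2} is proved in Section~\ref{sec:two}. Section~\ref{sec:three}, on Theorem~\ref{thm:3}, is independent of the others.

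\section{The Convergence Mechanism}\label{sec:mech}

\subsection{From an Integral Bound to a Gromov--Hausdorff Bound}

Let $(Z_0,g_0)$ be the quotient of a flat $4$-torus by a finite group of isometries, and assume that its singular set is finite. Denote its regular part by $U$. Let $(Z_1,g_1)$ be a closed connected $4$-manifold with $\Ric\ge0$ that contains $U$ as the complement of finitely many immersed closed surfaces.

We assume that $g_0$ and $g_1$ have the same volume measure on $U$, and we normalize it to a probability measure $\mu$. Write $d_k$ for the distance of $Z_k$ and $B_k$ for its closed balls, and put
\[
D:=\max\{\diam Z_0,\diam Z_1\}.
\]
The first lemma consists of the Bishop--Gromov and segment inequalities. We include the usual proof in order to cover the orbifold.

\begin{lemma}\label{lem:segment}
Let $k\in\{0,1\}$. Almost every pair $(x,y)\in U\times U$ is joined by a unique minimizing geodesic $\gamma^k_{xy}:[0,1]\to Z_k$, and this geodesic lies in $U$. For $x\in Z_k$, $0<r\le1$ and measurable $f\ge0$,
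\begin{gather}
\mu\bigl(B_k(x,rD)\bigr)\ge r^4,\label{eq:ball}\\
\iint\int_0^1 f\bigl(\gamma^k_{xy}(t)\bigr)\,dt\,d\mu(x)\,d\mu(y)\le16\int f\,d\mu.\label{eq:segment}
\end{gather}
\end{lemma}

\begin{proof}
Fix $x\in U$. The map $\exp_x$ takes an open star-shaped set $V\subset T_xZ_k$ diffeomorphically onto a set of full measure, on which the radial geodesics are the unique minimizers from $x$. For $k=1$, $V$ is the region inside the tangential cut locus. For $k=0$, it is the open Dirichlet domain about a lift of $x$ to $\mathbb R^4$. The rays through $V\cap\exp_x^{-1}(Z_k\setminus U)$ sweep out a set of dimension at most three, which proves the first assertion.

The Jacobian of $\exp_x$ is nonincreasing along the rays of $V$. This is Bishop's inequality for $k=1$, and for $k=0$ the Jacobian is constant. The substitution $v\mapsto tv$ therefore gives
\[
\int f\bigl(\gamma^k_{xy}(t)\bigr)\,d\mu(y)\le t^{-4}\int f\,d\mu,\qquad 0<t\le1.
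\]
Taking $t=r$ and letting $f$ be the indicator function of $B_k(x,rD)$, we obtain \eqref{eq:ball} for $x\in U$, and then for all $x$ by approximation. For \eqref{eq:segment}, note that $t^{-4}\le16$ when $t\ge1/2$, and exchange $x$ and $y$ when $t\le1/2$.
\end{proof}

\begin{lemma}\label{lem:GH}
Let $f\ge0$ be a continuous function on $U$ with
\[
(1+f)^{-2}g_0\le g_1\le(1+f)^2g_0 .
\]
If $0<r\le1/16$ and $32\int f\,d\mu<r^9$, then $d_{GH}(Z_0,Z_1)\le8r\diam Z_0$.
\end{lemma}

\begin{proof}
Put $\delta:=|d_0-d_1|$ on $U\times U$. Measuring the geodesics of each metric in the other one, we find for almost every $(x,y)$ that
\[
\delta(x,y)\le D\int_0^1\Bigl(f\bigl(\gamma^0_{xy}(t)\bigr)+f\bigl(\gamma^1_{xy}(t)\bigr)\Bigr)dt .
\]
By \eqref{eq:segment}, $\iint\delta\,d\mu\,d\mu<r^9D$. Markov's inequality then shows that the set
\[
A:=\Bigl\{x\in U:\int\delta(x,z)\,d\mu(z)\le r^5D\Bigr\}
\]
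has $\mu(U\setminus A)<r^4$. By \eqref{eq:ball}, $A$ is $rD$-dense in both $Z_0$ and $Z_1$.

Let $x,y\in A$ and $k\in\{0,1\}$. Again by \eqref{eq:ball}, some $z\in U\cap B_k(y,rD)$ satisfies $\delta(x,z)+\delta(y,z)\le2rD$. Hence
\[
d_{1-k}(x,y)\le d_k(x,z)+d_k(z,y)+2rD\le d_k(x,y)+4rD .
\]
Thus $\delta\le4rD$ on $A\times A$. Passing from $Z_0$ to $Z_1$ through $(A,d_0)$ and $(A,d_1)$ gives
\[
d_{GH}(Z_0,Z_1)\le rD+2rD+rD=4rD .
\]
In particular, the two diameters differ by at most $8rD\le D/2$. So $D\le2\diam Z_0$, and the lemma follows.
\end{proof}

\begin{remark}
The second half of the proof is a quantitative form of a familiar principle: a lower bound on the measures of balls upgrades closeness in measure to Gromov--Hausdorff closeness. Compare \cite[Chapter~$3\frac12$]{Gro}.
\end{remark}

\subsection{Torus Quotients and Their Resolutions}

Identify $\mathbb C^2$ with $\mathbb R^4$ by $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$. Let $\Lambda\subset\mathbb Z^4$ be a sublattice of finite index. The torus $T:=\mathbb C^2/\Lambda$ carries the flat metric $g_0$ and the forms
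\[
\omega_0=dx_1\wedge dx_2+dx_3\wedge dx_4,\qquad \Omega=dz_1\wedge dz_2,\qquad \omega_0^2=\tfrac12\,\Omega\wedge\overline\Omega .
\]
Let $K\subset \mathrm{SU}(2)$ be a finite group that preserves $\Lambda$ and contains $-\Id$. The set $S\subset T$ of points with nontrivial stabilizer in $K$ is finite. We write $Y_K$ for the minimal resolution of $T/K$, and regard $U_K:=(T\setminus S)/K$ as the complement of the exceptional curves in $Y_K$.

We recall why $Y_K$ is a projective $K3$ surface. The class of $\omega_0$ is integral, so $T$ is projective, and hence so are $T/K$ and $Y_K$. The singularities are rational double points, so $\Omega$ extends to a holomorphic $2$-form on $Y_K$ without zeros. A holomorphic $1$-form on $Y_K$ gives, by Hartogs' theorem, one on $T$ that is invariant under $-\Id$, and it therefore vanishes. Thus $Y_K$ is a $K3$ surface, and in particular it is simply connected \cite[Chapters~III and~VIII]{BHPV}.

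Now let $\Gamma$ be a finite group of isometries of $T$, each holomorphic or antiholomorphic, that contains $K$ as a normal subgroup. By uniqueness of the minimal resolution, the action of $G:=\Gamma/K$ on $T/K$ lifts to $Y_K$. Here an antiholomorphic map is viewed as a biholomorphism onto the conjugate surface.

\begin{theorem}\label{thm:mech}
If $G$ acts freely on $Y_K$, then $Y_K$ has $G$-invariant Ricci-flat K\"ahler metrics $g_\varepsilon$, $\varepsilon>0$, whose K\"ahler forms satisfy $\omega_\varepsilon^2=\frac12\Omega\wedge\overline\Omega$, and for which
\[
\vol(Y_K/G,g_\varepsilon)=\vol(T/\Gamma),\qquad (Y_K/G,g_\varepsilon)\xrightarrow{GH}T/\Gamma\quad(\varepsilon\to0).
\]
\end{theorem}

\begin{proof}
\textit{The class of the flat metric:}
Fix a smooth, convex, nondecreasing function $\chi$ on $\mathbb R$ that is constant for $u\le1/2$ and equals $u$ for $u\ge1$. In flat coordinates centered at a point of $S$ we have $\omega_0=\frac i2\partial\bar\partial|z|^2$. For small $\rho>0$, replace the potential $|z|^2$ by $\rho^2\chi(|z|^2/\rho^2)$ near every point of $S$. This produces a closed semipositive $(1,1)$-form $\alpha_\rho$ on $T$, which vanishes near $S$ and equals $\omega_0$ at distance at least $\rho$ from $S$. For $\gamma\in\Gamma$ we have $\gamma^*\alpha_\rho=\pm\alpha_\rho$. Here and below, the sign is $+$ for holomorphic $\gamma$ and $-$ for antiholomorphic $\gamma$.

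The form $\alpha_\rho$ descends to $U_K$ and extends by zero to $Y_K$. The potentials for two values of $\rho$ differ by a function that is locally constant near $S$, and hence smooth on $Y_K$. So the class $\kappa:=[\alpha_\rho]\in H^2(Y_K;\mathbb R)$ does not depend on $\rho$. Since $\alpha_\rho-\omega_0$ is exact on $T$,
\begin{equation}\label{eq:kappa}
\kappa^2=\int_{U_K}\omega_0^2 .
\end{equation}

\smallskip\noindent\textit{The Ricci-flat metrics:}
Average any K\"ahler metric on $Y_K$ over $G$. The resulting K\"ahler form $\theta$ satisfies $\gamma^*\theta=\pm\theta$. The form $\alpha_\rho+\varepsilon\theta$ is K\"ahler, so
\[
\kappa_\varepsilon:=c_\varepsilon\bigl(\kappa+\varepsilon[\theta]\bigr)
\]
is a K\"ahler class, where $c_\varepsilon>0$ is chosen to make $\kappa_\varepsilon^2=\kappa^2$. As $\varepsilon\to0$ we have $c_\varepsilon\to1$ and $\kappa_\varepsilon\to\kappa$.

Let $\omega_\varepsilon\in\kappa_\varepsilon$ be the Ricci-flat K\"ahler form, and let $g_\varepsilon$ be its metric. For $\gamma\in G$, the Ricci-flat metric $\gamma^*g_\varepsilon$ has K\"ahler form $\pm\gamma^*\omega_\varepsilon\in\kappa_\varepsilon$, so it equals $g_\varepsilon$ by uniqueness. By Bochner's formula $\Omega$ is parallel for $g_\varepsilon$, so $\omega_\varepsilon^2$ is a constant multiple of $\Omega\wedge\overline\Omega$. Integrating and using \eqref{eq:kappa}, we get
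\begin{equation}\label{eq:volume}
\omega_\varepsilon^2=\tfrac12\,\Omega\wedge\overline\Omega=\omega_0^2\qquad\text{on }U_K .
\end{equation}
This proves the assertions about volume.

\smallskip\noindent\textit{Convergence:}
By \eqref{eq:volume}, the eigenvalues of $\omega_\varepsilon$ with respect to $\omega_0$ are $\lambda$ and $\lambda^{-1}$, for a continuous $G$-invariant function $\lambda\ge1$ on $U_K$. Since $\omega_\varepsilon\wedge\alpha_\rho\ge0$, Fatou's lemma gives
\[
\int_{U_K}\frac{\lambda+\lambda^{-1}}2\,\omega_0^2=\int_{U_K}\omega_\varepsilon\wedge\omega_0\le\liminf_{\rho\to0}\int_{Y_K}\omega_\varepsilon\wedge\alpha_\rho=\kappa_\varepsilon\cdot\kappa .
\]
Put $f:=\sqrt\lambda-1$. Then $(1+f)^{-2}g_0\le g_\varepsilon\le(1+f)^2g_0$, and $f^2\le(\lambda^{1/2}-\lambda^{-1/2})^2=\lambda+\lambda^{-1}-2$. Therefore
\[
\int_{U_K}f^2\,\omega_0^2\le2\,(\kappa_\varepsilon-\kappa)\cdot\kappa\longrightarrow0 .
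\]
By the Cauchy--Schwarz inequality, the mean of $f$ tends to zero. Since $G$ acts freely, the regular part of $T/\Gamma$ is $U_K/G$. Lemma~\ref{lem:GH}, applied with $Z_0=T/\Gamma$ and $Z_1=Y_K/G$, now gives the convergence.
\end{proof}

Because $\Omega$ is parallel and \eqref{eq:volume} holds, the forms $\omega_\varepsilon$, $\operatorname{Re}\Omega$, $\operatorname{Im}\Omega$ are a hyperk\"ahler triple for $g_\varepsilon$. Thus $Y_K/G$ is locally hyperk\"ahler. Its fundamental group is $G$, and its diameter tends to that of $T/\Gamma$.

\begin{remark}
Gluing describes the metrics near the exceptional curves and gives a better rate of convergence. Theorems~\ref{thm:1} and~\ref{thm:2} involve neither.
\end{remark}

\section{Fundamental Group Instability: $K3$ and Enriques Surfaces}\label{sec:one}

\subsection{The Two Actions and the Common Orbifold}

Consider the isometries
\[
a(z_1,z_2)=(iz_1,-iz_2),\qquad b(z_1,z_2)=(-\bar z_2,\bar z_1).
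\]
The first lies in $\mathrm{SU}(2)$, the second is antiholomorphic, and $a^2=b^2=-\Id$. In real coordinates,
\[
a(x)=(-x_2,x_1,x_4,-x_3),\qquad b(x)=(-x_3,x_4,x_1,-x_2).
\]
Hence $b=sas$, where $s$ exchanges $x_2$ and $x_3$.

Let $\Lambda\subset\mathbb Z^4$ be any finite-index sublattice invariant under signed permutations of the coordinates, for instance $\mathbb Z^4$ itself. Then $a$, $b$ and $s$ act on $T$, and $s$ induces an isometry
\[
X:=T/\langle a\rangle\cong T/\langle b\rangle .
\]
We write $Y:=Y_{\{\pm\Id\}}$ for the Kummer surface of $T$.

\begin{lemma}\label{lem:free}
The involution $\bar b$ of $Y$ induced by $b$ has no fixed points.
\end{lemma}

\begin{proof}
If $p\in T$ satisfies $b(p)=\pm p$, then $-p=b^2(p)=p$. So a fixed point of $\bar b$ would lie on the exceptional curve over a $2$-torsion point $p$ fixed by $b$. This curve is the space of complex lines in $T_pT=\mathbb C^2$, and $\bar b$ acts on it by
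\[
[z_1:z_2]\longmapsto[-\bar z_2:\bar z_1].
\]
Every line is sent to its orthogonal complement, so none is fixed.
\end{proof}

\subsection{The Families $(M,g_\varepsilon)$ and $(N,h_\varepsilon)$}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Theorem~\ref{thm:mech} with $K=\Gamma=\langle a\rangle$ gives Ricci-flat K\"ahler metrics $h_\varepsilon$ on the $K3$ surface $N:=Y_{\langle a\rangle}$ that converge to $X$.

By Lemma~\ref{lem:free}, the same theorem applies with $K=\{\pm\Id\}$ and $\Gamma=\langle b\rangle$. It gives Ricci-flat metrics $g_\varepsilon$ on $M:=Y/\langle\bar b\rangle$ that converge to $T/\langle b\rangle\cong X$.

We have $\pi_1(N)=1$ and $\pi_1(M)\cong\mathbb Z_2$. Both families are locally hyperk\"ahler, all their members have volume $\vol(X)$, and their diameters are bounded for small $\varepsilon$.

It remains to see that $g_\varepsilon$ is a K\"ahler metric on an Enriques surface. The formula for $b$ gives $\bar b^*\Omega=\overline\Omega$, so $\bar b$ preserves $\operatorname{Re}\Omega$ as well as $g_\varepsilon$. It therefore preserves the parallel complex structure $I_\varepsilon$ whose K\"ahler form is $\operatorname{Re}\Omega$. The surface $(Y,I_\varepsilon)$ is simply connected and hyperk\"ahler, so it is a $K3$ surface. Its quotient $M$ by the free holomorphic involution $\bar b$ is an Enriques surface, on which $g_\varepsilon$ is K\"ahler.
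\end{proof}

\section{Fundamental Group Instability: The Second Pair}\label{sec:two}

We adapt the group of \cite[Section~4]{BB} to a lattice for which the same map $s$ can be used. Let
\[
\Lambda:=\{x\in\mathbb Z^4: x_1+x_2+x_3+x_4\text{ is even}\},\qquad w:=\tfrac12(1,1,1,1),
\]
and define isometries of $T$ by
\[
\sigma(x):=(x_1,-x_2,x_3,-x_4)+w,\qquad \tau(x):=s\sigma s(x)=(x_1,x_2,-x_3,-x_4)+w .
\]
Then $\sigma$ is antiholomorphic and $\tau$ is holomorphic.

\begin{lemma}\label{lem:dihedral}
The group $\langle a,\sigma\rangle$ is dihedral of order eight, and its elements outside $\langle a\rangle$ have no fixed points on $T$. The same holds for $\langle b,\tau\rangle$ and its subgroup $\langle b\rangle$.
\end{lemma}

\begin{proof}
We have $\sigma a(x)=(-x_2,-x_1,x_4,x_3)+w$. The squares of $\sigma$ and $\sigma a$ are the translations by $(1,0,1,0)$ and $(0,0,1,1)$, which are trivial on $T$. So $\sigma$ and $\sigma a$ are involutions whose product $a$ has order four. They generate a dihedral group of order eight, in which every element outside $\langle a\rangle$ is conjugate to one of them.

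The first coordinate of $\sigma(x)-x$ is $1/2$, so this vector is not in $\Lambda$. The vector $\sigma a(x)-x$ has the form $(u,u,v,1-v)$. If its entries are integers, their sum is odd, so it is not in $\Lambda$ either. Conjugation by $s$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
First take $K=\langle a\rangle$ and $\Gamma=\langle a,\sigma\rangle$. By Lemma~\ref{lem:dihedral}, $G\cong\mathbb Z_2$ acts freely on $T/K$, and hence on $Y_K$. Let $M':=Y_K/G$.

Next take $K=\{\pm\Id\}$ and $\Gamma=\langle b,\tau\rangle$, so that $G\cong\mathbb Z_2\times\mathbb Z_2$. The classes of $\tau$ and $\tau b$ have no fixed points on $T/K$ by Lemma~\ref{lem:dihedral}, and the class of $b$ has none on $Y$ by Lemma~\ref{lem:free}. So $G$ acts freely on $Y$. Let $P:=Y/G$.

Theorem~\ref{thm:mech} provides the required metrics on $M'$ and $P$. Their limits are $T/\langle a,\sigma\rangle$ and $T/\langle b,\tau\rangle$, which are isometric through $s$.
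\end{proof}

\section{The Positive Index}\label{sec:three}

We recall the setting of Theorem~\ref{thm:3}. By \cite{And90b,CN}, the limit $X$ has finitely many singular points. Near each of them, its metric $g_X$ is uniformly comparable to the Euclidean metric on a ball in $\mathbb R^4/\Gamma_j$, where the finite group $\Gamma_j$ acts freely on $S^3$. There are smooth embeddings $F_i$ into $Y_i$, defined on open sets that exhaust $X_{\mathrm{reg}}$, such that $F_i^*g_i\to g_X$ locally uniformly. The orientation of $X$ is \emph{induced} if $F_i$ preserves orientation for large $i$.

We also use that $\vol(Y_i)\to\vol(X)$ \cite[Theorem~5.9]{CC97}. Since the singular set is finite, $H^2(X;\mathbb R)\cong H^2_c(X_{\mathrm{reg}};\mathbb R)$, and the intersection form is given by integrating wedge products. Below, $C$ denotes constants independent of $i$ and $r$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
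Choose closed forms with compact support in $X_{\mathrm{reg}}$ that represent a basis of a maximal positive subspace. For large $i$, $F_i$ carries them to closed forms on $Y_i$ with the same intersection matrix. Hence $b_2^+(Y_i)\ge b_2^+(X)$. We turn to the opposite inequality.

\smallskip\noindent\textit{The $L^4$ estimate of \cite{BB}:}
A self-dual harmonic form $\alpha$ on $Y_i$ satisfies the Weitzenb\"ock formula
\[
\nabla^*\nabla\alpha+\bigl(\tfrac13\operatorname{scal}-2W^+\bigr)\alpha=0 .
\]
For a K\"ahler metric, the eigenvalues of $W^+$ are $\operatorname{scal}/6$, $-\operatorname{scal}/12$, $-\operatorname{scal}/12$ \cite[Proposition~16.62]{Bes}. The curvature term thus has eigenvalues $0$ and $\operatorname{scal}/2\ge-2R$, so $\|\nabla\alpha\|_2^2\le2R\|\alpha\|_2^2$. The geometric bounds give a uniform Sobolev inequality $\|u\|_4\le C(\|du\|_2+\|u\|_2)$ \cite{Gal}. Applying it to $u=|\alpha|$ and using Kato's inequality, we get $\|\alpha\|_4\le C\|\alpha\|_2$.

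Let $X_r$ be the complement in $X$ of the open coordinate balls of radius $r$ about the singular points. Fix a small $r$. For large $i$, the map $F_i$ is defined on $X_r$, the metrics $F_i^*g_i$ and $g_X$ agree there up to a factor of $2$, and $V:=Y_i\setminus F_i(X_{2r})$ has volume at most $Cr^4$. We identify $X_r$ with its image. H\"older's inequality gives
\begin{equation}\label{eq:small}
\int_V|\alpha|^2\le Cr^2\|\alpha\|_2^2 .
\end{equation}

\smallskip\noindent\textit{Cutting off:}
After rescaling by $1/r$, each component of $A_r:=X_r\setminus\operatorname{int}X_{2r}$ is uniformly bi-Lipschitz to $[1,2]\times L$, where $L=S^3/\Gamma_j$. There we write $\alpha=dt\wedge p_t+q_t$, with $p_t$ and $q_t$ forms on $L$. Since $\alpha$ is closed, $d_Lq_t=0$ and $\partial_tq_t=d_Lp_t$.

As $H^2(L;\mathbb R)=0$, the $L^2$-bounded operator $Q:=d_L^*\Delta_L^{-1}$ satisfies $d_LQq_t=q_t$. Hence the smooth form
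\[
\beta:=\int_1^2\Bigl(Qq_u+\int_u^tp_v\,dv\Bigr)du
\]
depends linearly on $\alpha$, and satisfies $d\beta=\alpha$ and $\|\beta\|_2\le C\|\alpha\|_2$ on $[1,2]\times L$.

Fix a smooth function $\phi(t)$ equal to $0$ near $t=1$ and to $1$ near $t=2$. Let $\hat\alpha$ be $\alpha$ on $X_{2r}$, $d(\phi\beta)$ on $A_r$, and zero elsewhere. This is a smooth closed form with compact support in $X_{\mathrm{reg}}$. The $L^2$ norm of a $2$-form is scale invariant in dimension four, so $\int_{A_r}|\hat\alpha|^2\le C\int_{A_r}|\alpha|^2$. By self-duality and \eqref{eq:small},
\[
\int_X\hat\alpha\wedge\hat\alpha\ge\int_{X_{2r}}|\alpha|^2-\int_{A_r}|\hat\alpha|^2\ge(1-Cr^2)\|\alpha\|_2^2 ,
\]
where the norms are taken with respect to $g_i$. Choose $r$ with $Cr^2<1$. For large $i$, the linear map $\alpha\mapsto[\hat\alpha]$ then embeds the self-dual harmonic forms of $Y_i$ as a positive-definite subspace of $H^2(X;\mathbb R)$. Therefore $b_2^+(Y_i)\le b_2^+(X)$.
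\end{proof}

\end{document}
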